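\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\calo}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\hc}{H^1_{\rm cyc}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gal}{Gal}
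\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\title[A finiteness criterion for Tate--Shafarevich groups]{A finiteness criterion for Tate--Shafarevich groups of one-dimensional families of commutative group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract.} Let $K$ be the function field of a smooth curve $C$ over a finitely generated field $k$ of characteristic 0. We determine all commutative algebraic $K$-groups $G$ whose Tate--Shafarevich group $\Sha^1_C(G)$ is finite, extending a theorem of Harari and Szamuely on constant groups. Over a number field we compute $\Sha^1_C(G)$ up to finite groups from the cocharacter lattice of the maximal torus of $G$, when this torus is unramified on $C$. Finiteness holds for all $C$ and all groups whose torus is split by a given regular Galois extension exactly when the Sylow subgroups of the Galois group are cyclic or dihedral. Over the other finitely generated fields it always holds. It can fail for the split group of type $G_2$.}

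\section{Introduction}

Throughout, $k$ is a finitely generated extension of $\Q$ and $K$ is the function field of a smooth, proper, geometrically connected $k$-curve $X$. To a nonempty open subscheme $C\subset X$ and a commutative $K$-group scheme $G$ of finite type one attaches the group
$$\Sha^1_C(G):=\ker\Big(H^1(K,G)\to\prod_c H^1(K_c,G)\Big),$$
where $K_c$ runs over the completions of $K$ at the closed points of $C$.

Sa\"\i di and Tamagawa \cite{st} proved that this group is finite for isotrivial abelian varieties. Harari and Szamuely (\cite{hs}, Theorem 1.1) proved finiteness for every $G$ defined over $k$, provided that $k$ is a number field or $C(k)\neq\emptyset$. They also treated finite groups and stably rational tori over $K$, and asked about general groups of multiplicative type (\cite{hs}, Question 1.2). Their theorem has since been carried over to constant tori and groups of multiplicative type on bases of higher dimension (\cite{rr2}, \cite{ekm}, \cite{rroy}) and, under some restrictions, to constant semiabelian varieties over global function fields \cite{zhang}.

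We give a necessary and sufficient condition for finiteness, with no assumption of constancy. It involves the following notation. For a finite group $\Delta$ and a $\Delta$-module $M$, let $\hc(\Delta,M)\subset H^1(\Delta,M)$ consist of the classes that vanish on all cyclic subgroups. For a $\Delta$-lattice $N$ put $N^D:=\Hom(N,\Q/\Z)$. A class $\eta\in H^1(\Delta,N)$ defines an extension $0\to N\to N_\eta\to\Z\to0$. We denote by $\Phi(\Delta,N)$ the set of those $\eta\in\hc(\Delta,N)$ for which
$$\hc(H,N_\eta^D)\to\hc(H,N^D)\quad\text{is surjective for every subgroup }H\subset\Delta.$$
It is a finite group (Lemma \ref{negl}), and can be found by a finite computation.

Now let $T$ be the maximal torus of $G$ and $N$ its cocharacter lattice. Choose a finite Galois extension $L|K$ splitting $T$, with group $\Gamma$, and let $\Gamma_0\subset\Gamma$ be the subgroup fixing the field of constants of $L$. Call a subgroup $\Delta\subset\Gamma$ {\em admissible} if $\Delta\supset\Gamma_0$ and $\Delta/\Gamma_0$ is cyclic. When $k$ is a number field, almost every place $v$ of $k$ gives an admissible subgroup $\Delta_v$, the inverse image of a decomposition group at $v$ in $\Gamma/\Gamma_0$.

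\begin{theo}\label{main}
Let $G$ be any commutative group scheme of finite type over $K$.
\begin{enumerate}
\item[(a)] If $k$ is a number field, then $\Sha^1_C(G)$ is finite for all $C$ if and only if $\Phi(\Delta,N)=0$ for all admissible $\Delta$. More precisely, whenever $L|K$ is unramified over $C$, there is a finite set $S$ of places of $k$ such that a subgroup of finite index in $\Sha^1_C(G)$ maps with finite kernel onto
$$\bigoplus_{v\notin S}\Phi(\Delta_v,N).$$
\item[(b)] If $k$ is not a number field, then $\Sha^1_C(G)$ is finite for all $C$.
\end{enumerate}
\end{theo}

If $T$ is split by a constant field extension, the admissible subgroups are cyclic and the condition in (a) holds trivially. So the theorem of Harari and Szamuely is true without a rational point, and it suffices that the maximal torus be constant. The proof of Theorem \ref{main} occupies the next two sections. In Section 4 we make the criterion explicit.

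\begin{theo}\label{sylow}
Let $k$ be a number field and $L|K$ a finite Galois extension. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Sha^1_C(G)$ is finite for all $C$ and all commutative $G$ whose maximal torus is split by $L$.
\item[(ii)] $\Sha^1_C(\RR^1_{L/K}\Gm)$ is finite for some $C$ over which $L|K$ is unramified.
\item[(iii)] All Sylow subgroups of all admissible subgroups of $\gal(L|K)$ are cyclic or dihedral.
\end{enumerate}
\end{theo}

Here the Klein four group counts as dihedral. The same class of groups occurs in the work of Endo and Miyata \cite{em} on flasque and coflasque lattices.

In the final section we decide finiteness for each individual $C$, including those that contain branch points of $L|K$. We also pass to bases of higher dimension, and show that commutativity is needed in Theorem \ref{main} (b), even for a constant group and a curve with a rational point. \smallskip

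Several ingredients have earlier sources. Lemma \ref{unram} is an argument of A.~and I.~Rapinchuk \cite{rr1}. Moving a closed point in a linear system in order to exploit global reciprocity is a device of Salberger, which we use together with a theorem of Moret-Bailly \cite{mb}. For non-constant abelian varieties we adapt the algebraization method of D.~and G.~Chudnovsky \cite{chud}, Bost \cite{bost} and Bost--Charles \cite{bc}. We combine it with Laurent's interpolation determinants \cite{laurent}, a height argument in the style of Mumford's gap principle, and a $p$-adic theorem of Bright and Newton \cite{bn}.

\section{The contribution of the maximal torus}

We first explain the arithmetic meaning of $\Phi$.

\begin{lem}\label{negl}
A class $\eta\in H^1(\Delta,N)$ lies in $\Phi(\Delta,N)$ if and only if for every number field $E$, every continuous homomorphism $\gal(\bar E|E)\to\Delta$ and every $a\in E^\times$ we have $\eta\cup a=0$ in $H^1(E,N\otimes\bar E^\times)$. Hence $\Phi(\Delta,N)$ is a subgroup, functorial in $N$ and preserved by restriction, inflation and corestriction.
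\end{lem}

\begin{proof}
Let $H$ be the image of $\gal(\bar E|E)$, and let $1\to T\to T_\eta\to\Gm\to1$ be the sequence of $E$-tori given by $N_\eta$. Its coboundary is $a\mapsto\eta\cup a$. By Poitou--Tate duality (\cite{adt}, I.4.20) the classical group $\Sha^1(E,T)$ is dual to $\Sha^2(E,\Hom(N,\Z))=\Sha^1(E,N^D)$. By Chebotarev's theorem the latter is contained in $\hc(H,N^D)$, with equality if all decomposition groups $H_u\subset H$ are cyclic. The same holds for $T_\eta$.

Suppose $\eta\in\Phi(\Delta,N)$. By local class field theory $E_u^\times$ is generated by norms from the fixed fields of cyclic subgroups of $H_u$. The projection formula then gives $\eta\cup a\in\Sha^1(E,T)$. Take $\beta\in\Sha^1(E,N^D)$ and lift it to $\tilde\beta\in\hc(H,N_\eta^D)$. On $H_u$ the class $\tilde\beta$ comes from a character $H_u\to\Q/\Z$. This character vanishes on each cyclic subgroup, because $N_\eta$ splits there. So $\tilde\beta\in\Sha^1(E,N_\eta^D)$. By duality $\Sha^1(E,T)\to\Sha^1(E,T_\eta)$ is injective, and $\eta\cup a=0$.

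Conversely, suppose these products always vanish. Each $H\subset\Delta$ is the group of an extension of number fields with cyclic decomposition groups: start with any $H$-extension and split its ramified places by a linearly disjoint base change. For such an extension $H^1(E,T)\to H^1(E,T_\eta)$ is injective, which gives the required surjectivity by duality. Taking for $a$ a uniformizer at an unramified place $u$ and applying the valuation shows that $\eta$ vanishes on $H_u$. So $\eta\in\hc(\Delta,N)$.

The last assertion follows, using the double coset and projection formulas for corestriction.
\end{proof}

We return to the group $G$. Dividing by its unipotent part changes neither $H^1(K,G)$ nor the $H^1(K_c,G)$, so {\em from now on we assume that $G/T$ is proper}. Denote by $\cK_C\subset H^1(K,T)$ the inverse image of $\Sha^1_C(G)$. The aim of this section is to compute $\cK_C$ up to a finite group.

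Let $\calo$ be a henselian discrete valuation ring with fraction field $F$ and residue field $\kappa$, and suppose given over $\calo$ an extension $G$ of a smooth proper commutative group scheme by a torus $T$. Then $G(F^{\rm nr})=G(\calo^{\rm sh})+T(F^{\rm nr})$. A uniformizer therefore gives a decomposition of Galois modules
\begin{equation}\label{dec}
G(F^{\rm nr})=G(\calo^{\rm sh})\oplus N .
\end{equation}
We write $\val$ for the projection to $N$. It induces the {\em residue map}
$$\partial:H^1(F,T)=H^1(\kappa,T(F^{\rm nr}))\to H^1(\kappa,N).$$
By (\ref{dec}), a class that dies in $H^1(F,G)$ has residue 0, and a $G$-torsor over $\calo$ with an $F$-point is trivial.

Choose an integral affine scheme $\mathcal B$, smooth over $\Z[1/|\Gamma|]$, with function field $k$. Choose a smooth affine morphism $\cU\to\mathcal B$ with geometrically integral fibres whose generic fibre is open in $C$. We may assume that $G$ extends over $\cU$ as above, and that the normalization $\cU'$ of $\cU$ in $L$ is \'etale over $\cU$. A point $w\in\cU$ of codimension 1, with decomposition group $\Gamma_w$, gives a residue map $\partial_w:H^1(K,T)\to H^1(\Gamma_w,N)$. We call $w$ {\em vertical} if it is the generic point of the fibre over a point $v\in\mathcal B$ of codimension 1.

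\begin{lem}\label{unram}
The intersection of the kernels of the $\partial_w$ is finite.
\end{lem}

\begin{proof}
By Hilbert's Theorem 90 and Shapiro's lemma it is the kernel of
$$H^1(\Gamma,N\otimes L^\times)\to H^1(\Gamma,N\otimes{\rm Div}\,\cU').$$
The units and the Picard group of $\cU'$ are finitely generated \cite{kahn}. So the map of coefficients has finitely generated kernel and cokernel, whose Tate cohomology groups are finite.
\end{proof}

\begin{lem}\label{spec}
Let $\alpha\in\cK_C$. Then $\partial_w\alpha=0$ unless $k$ is a number field and $w$ is vertical. In that case $\partial_w\alpha\in\hc(\Gamma_w,N)$.
\end{lem}

\begin{proof}
If $w$ is not vertical, it is a closed point of $C$ and (\ref{dec}) applies. Let $w$ lie over $v$, and represent $\alpha$ by a cocycle $\Gamma\to N\otimes L^\times$. Shrink $\cU$ around $w$ so that the divisors of its values are supported over $v$. A closed point $x$ of $\cU_v$ that is separable over $\kappa(v)$ lifts to a point $\tilde x\in\cU(\calo)$, where $\calo$ is the unramified extension of $\calo^h_{\mathcal B,v}$ with residue field $\kappa(x)$. The residue of $\tilde x^*\alpha$ is the restriction of $\partial_w\alpha$ to the decomposition group $\Gamma_x$.

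The fraction field $F$ of $\calo$ is algebraic over $k$, so $\spec F$ maps to a closed point of $C$. Hence $\tilde x^*\alpha$ dies in $H^1(F,G)$, and $\partial_w\alpha$ vanishes on $\Gamma_x$. If $k$ is not a number field, then $\kappa(v)$ is infinite and finitely generated, hence Hilbertian, and we can choose $x$ with $\Gamma_x=\Gamma_w$. Otherwise we conclude by Chebotarev's theorem.
\end{proof}

Over a number field there is a further restriction on the residues, which comes from global reciprocity. To see it we need many closed points with controlled local behaviour.

\begin{lem}\label{move}
Let $\calo_\Sigma$ be the ring of $\Sigma$-integers of a number field $k$, for a finite set $\Sigma$ of finite places, and let $v\notin\Sigma$ be a finite place. Let $\cX$ be a normal projective model of $X$ over $\calo_\Sigma$ whose fibres away from $v$ are irreducible. Let $\cC\subset\cX$ be a smooth open subscheme with irreducible affine fibres, $U$ its fibre at $v$, and $Q\to\cC_k$ a finite \'etale cover.

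Call an effective divisor $\cD$ on $\cC$ {\em good} if it is finite over $\calo_\Sigma$ and, for all $u\in\Sigma$, each point of $\cD_{k_u}$ lifts to a point of $Q_{k_u}$ with the same residue field. Then there is a modulus $\mathfrak m$ supported outside $U$ with the following property. For every rational function $f\equiv1\bmod\mathfrak m$ on $U$, we have ${\rm div}f=\cD_+|_U-\cD_-|_U$ with $\cD_+$ and $\cD_-$ good.
\end{lem}

\begin{proof}
For a finite Galois extension $E|k_u$, let $\Omega(E)$ be the set of $z\in\cC(E)$ that lift to $Q(k_u(z))$. This set is open. Indeed, $k_u(z')\supset k_u(z)$ for $z'$ near $z$, and $Q(E')\to\cC(E')$ is open for each of the finitely many intermediate fields $E'$. It is nonempty as soon as $Q(E)$ is, because the points generating $E$ are dense in $\cC(E)$. Moret-Bailly's theorem (\cite{mb}, Th\'eor\`eme 1.3) provides an integral closed subscheme of $\cC$, finite and surjective over $\calo_\Sigma$, all of whose conjugates lie in such prescribed Galois-stable open sets at the places of $\Sigma$. It applies because we impose nothing at infinity. We get a good divisor $\cD_0\ne0$.

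After contracting the components of $\cX_v$ that miss $\cD_0$ (\cite{blr}, \S6.7) we may assume that $\cX_v$ is integral. Then $\cD_0$ is ample, and $\cZ:=(\cX\setminus\cC)_{\rm red}$ is finite and surjective over $\calo_\Sigma$. Take $\mathfrak m$ so large that every $f\equiv1\bmod\mathfrak m$ is regular on $\cX_v$ near $\cZ_v$ and equals 1 on $\cZ_v$.

Given such an $f$, for large $m$ there is a section $g_-$ of $\calo(m\cD_0)$ on $\cX_v$ that equals 1 on $\cZ_v$ and vanishes on the polar divisor of $f$. Put $g_+:=fg_-$. By Serre vanishing, $g_\pm$ lifts to a section on $\cX$ equal to 1 on $\cZ$. These lifts form a coset of a full $\calo_\Sigma$-lattice in $H^0(X,\calo(m\cD_0-\cZ_k))$. By strong approximation we can choose them arbitrarily close to 1 at all $u\in\Sigma$. Their zero divisors $\cD_\pm$ miss $\cZ$, and so are finite over $\calo_\Sigma$. Their $u$-adic points have bounded degree and are close to those of $\cD_0$. Thus $\cD_\pm$ are good.
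\end{proof}

Assume now that $k$ is a number field, so that $\mathcal B=\spec\calo_{k,S}$. We embed $G$ in a semiabelian variety $G'$ with the same maximal torus. For this, take a finite subgroup $F\subset G$ meeting all components, embed $F$ in an abelian variety $A'$ (a Weil restriction of a power of an elliptic curve will do), and put $G':=(G\times A')/F$. We shrink $\cU$ and enlarge $S$ so that:
\begin{itemize}
\item $G'$ extends over $\cU$ as an extension of an abelian scheme by $T$;
\item the vertical point $w$ over each $v\notin S$ has decomposition group $\Delta_v$;
\item the $S$-integers of every field between $k$ and the constant field of $L$ form a principal ideal domain.
\end{itemize}

\begin{prop}\label{recip}
For $\alpha\in\cK_C$ and $w$ over $v\notin S$, the residue $\eta:=\partial_w\alpha$ lies in $\Phi(\Delta_v,N)$.
\end{prop}

\begin{proof}
We may replace $G$ by $G'$. By Lemma \ref{spec} we have $\eta\in\hc(\Delta_v,N)$. Fix $H\subset\Delta_v$ and $\beta\in\hc(H,N^D)$. We must lift $\beta$ to $\hc(H,N_\eta^D)$. Note that a cocycle $b$ with values in $N^D$ is trivial on all cyclic subgroups if and only if $b(\sigma)$ vanishes on $N^\sigma$ for all $\sigma$, because $(\sigma-1)N^D$ is the annihilator of $N^\sigma$.

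We begin with a base change. Put $n:=|\Gamma|$, and let $\varpi\in k$ be a uniformizer at $v$. Over $L^H$ we have the torus $T_\eta$ with cocharacter lattice $N_\eta$. Pushing out along $T\to G$ gives an extension $0\to G\to G_\eta\to\Gm\to0$. Put $M:=\Hom(G_\eta[n],\mu_n)$; it surjects onto $N^D_\eta[n]$, and hence onto $N^D[n]$.

Almost all tuples in the absolute Galois group of a Hilbertian field generate a free profinite group (\cite{fj}, Theorem 18.5.6). So the absolute Galois group of $\kappa(w)$ has a closed subgroup $\Pi$ of cohomological dimension at most 1 whose image in $\Delta_v$ is $H$. Let $F$ be the corresponding unramified extension of the henselization of $K$ at $w$. The group $H^1(\Pi,T(\calo^{\rm sh}))$ is both $n$-divisible and killed by $n$. Thus $\alpha=\eta\cup\varpi$ over $F$, by (\ref{dec}). Moreover $\beta$ lifts to $H^1(\Pi,N^D[n])$, and then to a class $\theta\in H^1(\Pi,M)$.

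The field $F$ is algebraic over $K$ and contains imaginary quadratic fields. We replace $K$ by a large finite subextension of $F$, and $k,v,w,C$ accordingly. We may then assume the following.
\begin{itemize}
\item The field $k$ is totally imaginary, and $\varpi$ is a uniformizer for $v$ and $w$.
\item The absolute Galois groups of $K$ and $\kappa(w)$ both have image $H$.
\item We have $\alpha=\eta\cup\varpi$, and $\beta$ lifts to a class $\theta\in H^1(K,M)$ unramified at $w$.
\end{itemize}
Choose $\Sigma$ and $\cC\subset\cX$ as in Lemma \ref{move}, with $w$ the generic point of $U$ and $\cC_k\subset C$. We can arrange that $G_\eta$, its toric and abelian parts, and $\theta$ extend over $\cC$, that $n$ is invertible on $\cC$, and that $\varpi$ is invertible away from $v$. For $Q$ take the $M$-torsor defined by $\theta$.

Let $\tilde\beta:\pi_1(\cC)\to N_\eta^D$ be a cocycle representing the image of $\theta$. For $\sigma\in\pi_1(\cC)$ choose $\mu\in N_\eta^\sigma$ above $1\in\Z$, which is possible as $\eta\in\hc$, and put
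$$\psi(\sigma):=\tilde\beta(\sigma)(\mu)\in\Q/\Z.$$
Since $\beta\in\hc$, this does not depend on $\mu$. It is a locally constant class function with $\psi(\sigma^j)=j\psi(\sigma)$. Define a homomorphism $\phi$ on the divisors of $U$ by $\phi(x):=\psi({\rm Frob}_x)$.

We claim that $\phi(\cD|_U)=0$ for every good divisor $\cD$. We may assume that $\cD$ is integral, with generic point $c$. The fibre of $G_\eta\to\Gm$ over $\varpi$ is the $G$-torsor defined by $\alpha$, so there is a point $g\in G_\eta(k(c))$ above $\varpi$. Let $\delta g\in H^1(k(c),G_\eta[n])$ be its Kummer class, and consider $\theta_c\cup\delta g\in\br k(c)$. Its invariants vanish at the complex places. They vanish above $\Sigma$, because $\theta_c$ does. At any other place $u$ the point $c$ is integral, with Frobenius element $\sigma_u$, and we decompose $g$ by (\ref{dec}). The integral part contributes a product of two unramified classes, which is 0. Therefore, up to a universal sign, the invariant at $u$ is
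$$\tilde\beta(\sigma_u)(\val_u g)=u(\varpi)\,\psi(\sigma_u).$$
The sum of these terms is $\phi(\cD|_U)$, and the reciprocity law proves the claim.

By Lemma \ref{move}, $\phi$ is a character of finite order of a ray class group of $\kappa(w)$. Class field theory gives a character of $\pi_1(U)$ that agrees with $\psi$ on Frobenius elements, and hence everywhere. View it as a cocycle with values in $\Q/\Z\subset N_\eta^D$. Then $\tilde\beta-\psi$ is a cocycle on $\pi_1(U)$ whose value at each $\sigma$ vanishes on $N_\eta^\sigma=N^\sigma\oplus\Z\mu$. In particular it is zero on the kernel of the surjection $\pi_1(U)\to H$. So it defines a class in $\hc(H,N_\eta^D)$, and this class lifts $\beta$.
\end{proof}

\begin{prop}\label{toric}
If $k$ is not a number field, $\cK_C$ is finite. If $k$ is a number field, the vertical residues define a map
$$\partial:\cK_C\to\bigoplus_{v\notin S}\Phi(\Delta_v,N)$$
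with finite kernel, which is surjective if $L|K$ is unramified over $C$.
\end{prop}

\begin{proof}
Only surjectivity remains to be shown. The fixed field of an admissible $\Delta$ is $Kk_\Delta$ for a finite extension $k_\Delta|k$. For $\eta\in\Phi(\Delta,N)$ and $a\in k_\Delta^\times$ the class $\eta\cup a$ extends to $C_{k_\Delta}$, and by Lemma \ref{negl} it vanishes at all closed points. By Hensel's lemma,
\begin{equation}\label{gen}
{\rm cor}_{Kk_\Delta|K}(\eta\cup a)\in\Sha^1_C(T)\subset\cK_C .
\end{equation}
Its residue at $v\notin S$ is $\sum_{v'|v}v'(a)\,{\rm cor}_{v'|v}(\eta_{v'})$, where $v'$ runs over places of $k_\Delta$ and $\eta_{v'}$ is the restriction of $\eta$ to the decomposition group at $v'$. For $\Delta=\Delta_v$ there is a place $v'$ of degree 1 over $v$ with decomposition group $\Delta$. If $a$ generates the corresponding prime ideal of the $S$-integers, the class (\ref{gen}) has residue $\eta$ at $v$ and 0 at the other places outside $S$.
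\end{proof}

\section{Non-constant abelian varieties}

To finish the proof of Theorem \ref{main} we need the following result.

\begin{prop}\label{ab}
The group $\Sha^1_C(A)$ is finite for every abelian variety $A$ over $K$.
\end{prop}

Its $n$-torsion is finite for each $n$ (\cite{st}, Proposition A), so it suffices to bound the exponent. For this we may shrink $C$, replace $K$ by a finite extension, and replace $A$ by an abelian variety of which it is an isogeny factor. Once $A$ is extended to an abelian scheme over $C$, the group $\Sha^1_C(A)$ classifies the $A$-torsors over $C$ whose closed fibres are all trivial (\cite{hs}, Lemma 2.3).

Until Lemma \ref{lef}, {\em $k$ is a number field}, with ring of integers $\calo$. By the preceding remarks we may assume the following.
\begin{itemize}
\item The field $k$ is totally imaginary, and $A$ is the Jacobian of a smooth projective curve $W\to C$ of genus $g\ge2$ with a section.
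\item There is a point $c\in C(k)$ such that $W_c$ has a regular semistable projective model $\cW_0$ over $\calo$.
\item The map $A(C)\to A_c(k)$ is surjective. (Extend a finite set of generators over an \'etale neighbourhood of $c$.)
\item A symmetric line bundle embeds $A$ in $\PP^l\times C$, with coordinates $x_0,\dots,x_l$ and zero section $(1:0:\dots:0)$.
\item We have $C=f^{-1}(\mathbf A^1)$ for a function $f:X\to\PP^1$ whose only zero is $c$. We denote its degree by $e$.
\end{itemize}

Let $t$ be a local parameter at $c$, and let $u=(u_1,\dots,u_g)$ generate the ideal of the zero section at the origin of $A_c$. Put $R:=\calo[[t]]$ and $B:=\calo[[t,u]]$; the subscript $\Q$ means $\otimes\,\Q$. By Eisenstein's theorem on algebraic power series, we can divide $t$ and $u$ by an integer so that the following hold. The formal group law of $A$ has coefficients in $R$. The expansions of $f$ and the $x_i/x_0$ lie in $B$. The map $\spec k[[t,u]]\to A$ comes from a point of $A(B_\Q)$ at which $x_0$ is invertible. All this remains true if $t$ is divided further. We write $\hat A(tR)\subset A(R_\Q)$ for the group of points with $u$-coordinates in $tR$.

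A {\em covering} will mean a torsor $Y$ with class in $\Sha^1_C(A)$, together with an integer $n>0$, a $C$-morphism $\pi:Y\to A$ satisfying $\pi(z+a)=\pi(z)+na$, and a point $y\in Y_c(k)$ with $\pi(y)=0$. Every class is represented by a covering, since we can translate $\pi$ by $A(C)$. An {\em integral section} of it is a point $\hat s\in Y(R_\Q)$ with $\hat s(0)=y$ and $\pi(\hat s)\in\hat A(tR)$.

\begin{lem}\label{formal}
After dividing $t$ by a suitable integer, independent of the covering, every covering has an integral section.
\end{lem}

\begin{proof}
Embed $\cW_0$ in a projective space over $\calo$ so that $H^1(W_c,\calo(1))=0$. The bundle $\calo(1)$ extends to $W$, and then the embedding extends near $c$. This gives a rational map from $X$ to a Hilbert scheme over $\calo$, which becomes a morphism on some regular projective model of $X$. After blowing up we may assume that the closure of $c$ misses the closures of the points where $W$ or the embedding is undefined. Being a section, it lies in the smooth locus. On a small open neighbourhood $\cC$ of this section, the universal family gives a projective semistable curve $\cW\to\cC$ that extends $W$ and restricts to $\cW_0$. It is regular along $\cW_0$, so we may assume it regular. After dividing $t$ we have a morphism $\spec R\to\cC$, which we may assume constant modulo each prime of bad reduction of $\cW_0$. The scheme $\cW_R$ is also regular.

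Since $W\to C$ has a section, the Leray spectral sequence gives injections $H^1(V,A)\to H^2(W_V,\Gm)$, functorial in the $C$-scheme $V$. The class $\alpha\in\br W$ attached to $Y$ vanishes at all closed points of $W$. Algebraic points are dense and evaluation is locally constant, so $\alpha$ vanishes at all points of $W$ over finite extensions of the $k_v$.

We now use Theorem A (1) of \cite{bn}. It implies that for a smooth scheme with geometrically irreducible fibres over a $p$-adic ring of integers, a Brauer class on the generic fibre that vanishes at the integral points over all finite extensions is unramified along the special fibre. The scheme $\cW$ is smooth over $\calo$ at the generic point of each vertical prime divisor. We can make this divisor geometrically irreducible by an unramified extension of $k_v$ that does not change the completed local ring. So $\alpha$ is unramified in codimension 1. By purity \cite{ces} and Gabber's theorem (\cite{cts}, Theorem 4.2.1) it comes from an Azumaya algebra on $\cW$.

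This algebra splits on $\cW_0$, as $\br\cW_0$ injects into $\br W_c$. The obstructions to lifting a splitting module modulo successive powers of $t$ lie in $H^2(\cW_0,\calo_{\cW_0})=0$. By Grothendieck's existence theorem $\alpha$ vanishes on $\cW_R$. So there is a point $\hat s\in Y(R_\Q)$, and after translation by $A(C)$ we have $\hat s(0)=y$.

The point $P:=\pi(\hat s)$ is the class of a line bundle, which extends to the regular scheme $\cW_R$. As $P(0)=0$, its restriction to $\cW_0$ is given by a vertical divisor. Every vertical divisor on $\cW_0$ is the restriction of one on $\cW_R$, by constancy modulo the bad primes. So we can choose the extension trivial on $\cW_0$. Thus $P$ is an $R$-point of the finite type $\cC$-scheme $\mathcal J:={\rm Pic}^0_{\cW/\cC}$ (\cite{blr}, 9.4/1), and it reduces modulo $t$ to the zero section $\epsilon\in\mathcal J(\calo)$.

Cover $\epsilon$ by finitely many affine open subsets. On each of them write $u_i=a/b$, with $a,b$ regular, $a(\epsilon)=0$ and $b(\epsilon)\neq0$. Locally on $\spec\calo$ the series $a(P)$ and $b(P)$ have integral coefficients, with constant terms $0$ and $b(\epsilon)$. If $t=Mt'$ for an integer $M>0$ divisible by all the $b(\epsilon)$, then $u_i(P)\in t'\calo[[t']]$. As $M$ does not depend on $P$, we are done.
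\end{proof}

From now on $t$ and $u$ are fixed. Let $\sigma:k\to\CC$ run over the archimedean places, and denote the resulting complex manifolds by a subscript $\sigma$. Write $f=f_et^e+\cdots$, fix $\varrho\ge1$ with $\varrho\ge3^e|f_e|_\sigma$ for all $\sigma$, and let $\Omega_\sigma\subset C_\sigma$ be the compact set $|f|\le\varrho$. Choose a holomorphic frame of the Lie algebra bundle of $A_\sigma$ equal to $(\partial/\partial u_i)$ at $c$. It gives a map $\exp:C_\sigma\times\CC^g\to A_\sigma$, whose kernel is a local system $\Lambda$.

As a real manifold $A_\sigma$ is $\Lambda_\RR/\Lambda$. So a smooth map $P$ to $A_\sigma$ has a derivative $\nabla P$ for the flat connection, a 1-form with values in $\Lambda_\RR$. It is additive in $P$ and vanishes on torsion sections. We measure it with fixed metrics. For a section $s$ of a covering put $\nabla s:=n^{-1}\nabla(\pi s)$.

\begin{lem}\label{pigeon}
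Suppose $\Sha^1_C(A)$ has infinite exponent. There is a constant $b$ such that for every $q$ there are coverings of arbitrarily large order having an integral section $\hat s$ and holomorphic sections $s_\sigma:C_\sigma\to Y_\sigma$ with
$$s_\sigma\equiv\hat s\bmod t^{q+1},\qquad|\nabla s_\sigma|\le b\ \text{ on }\Omega_\sigma .$$
\end{lem}

\begin{proof}
We first find bounded sections, ignoring the congruence. The group $\pi_1(C_\sigma)$ is free of finite rank. On the universal cover, $\pi^{-1}(0)$ has a section $s_0$, and $\gamma\mapsto\gamma s_0-s_0$ is a cocycle in $\Lambda_\RR/\Lambda$. Lift it to a cocycle $\beta$ in $\Lambda_\RR$ whose values on the free generators lie in a fixed bounded fundamental domain. Since $H^1(C_\sigma,\calo_{C_\sigma})=0$, we can write $\beta(\gamma)=\gamma\varphi_\beta-\varphi_\beta$ with $\varphi_\beta$ a holomorphic $\CC^g$-valued function on the universal cover. We can make $\varphi_\beta$ depend linearly on $\beta$ in the finite-dimensional space of cocycles. Then $s_0-\exp\varphi_\beta$ descends to $C_\sigma$. Its derivative is linear in $\beta$, and so is bounded on $\Omega_\sigma$ by a constant $b_0$ independent of the covering.

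Now take coverings $(Y_i,n_i,\pi_i,y_i)$, $i\geq1$, such that all differences $Y_i-Y_j$ with $i\ne j$ have order greater than a given number. Equip them with integral sections $\hat s_i$ and bounded sections $s_{i,\sigma}$. The elements $d_i:=(\hat s_i-s_{i,\sigma})_\sigma$ lie in the Lie group of jets of sections $\prod_\sigma A_\sigma(\CC[t]/t^{q+1})$. This group is a successive extension of a compact group by $q$ copies of $(k\otimes\RR)^g$, and $\hat A(tR)$ induces the lattice $\calo^g$ in each copy. So its quotient by the image of $\hat A(tR)$ is compact.

The jets of the sections $\exp\varphi_\sigma$, with $\varphi_\sigma$ holomorphic on $C_\sigma$ and $|\nabla\exp\varphi_\sigma|\le1$ on $\Omega_\sigma$, form a neighbourhood of 0. Hence $d_i-d_j+Q$ is such a jet for some $i\ne j$ and some $Q\in\hat A(tR)$. Take $Y:=Y_i-Y_j$ with $n:=n_in_j$, $\pi:=n_j\pi_i-n_i\pi_j$ and $y:=y_i-y_j$. The sections $\hat s:=\hat s_i-\hat s_j+Q$ and $s_\sigma:=s_{i,\sigma}-s_{j,\sigma}+\exp\varphi_\sigma$ have the required properties, with $b:=2b_0+1$.
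\end{proof}

Given a covering, let $\bar Y$ be the normalization of $\PP^l\times\PP^1$ in $Y$, for the map defined by $\pi$ and $f$. Let $\cL$ be the pullback of $\calo(1,n^2)$, an ample bundle on $\bar Y$. An integral section gives formal coordinates $(t,u)\mapsto\hat s(t)+u$ at $y$. We trivialize $\calo_{\PP^1}(1)$ over $\mathbf A^1$ and expand a section $F$ of $\cL^m$ as the series $F/x_0^m\in k[[t,u]]$. Give $t$ weight 1 and each $u_i$ weight $q$.

\begin{lem}\label{zero}
There is a constant $a\ge1$ with the following property. Let $\lambda\ge1$ and $q>18a\lambda^2$ be integers, and let $Y$ have order at least $2\lambda$. Then for all large $m$ divisible by $2q$, the space $H^0(\bar Y,\cL^m)$ surjects onto the quotient of $k[[t,u]]$ by the terms of weight at least $\lambda n^2m/2$.
\end{lem}

\begin{proof}
Let $h$ be the geometric height on $A(\bar K)\subset\PP^l(\bar K)$ and $\hat h$ the N\'eron--Tate height. Choose $a\ge1$ with $|h-\hat h|\le a$. For a point $z$ of $A$ over an algebraic closure of $k((t))$, put $\delta(z):=\min_i{\rm ord}_t\,u_i(z)$ if $z$ reduces to the origin, and $\delta(z):=0$ otherwise. Then $\delta(z-z')\ge\min(\delta(z),\delta(z'))$. For $0\ne z\in A(\bar K)$ the average of $\delta$ over the conjugates of $z$ is at most $h(z)$, as one sees by counting the zeros of a nonzero function $(x_i/x_0)(z)$ with $i\geq1$.

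Let $I$ be the ideal $(t^q,u_1,\dots,u_g)$, supported at $y$, and $E$ the exceptional divisor of its blow-up. We claim that $q\cL-\lambda n^2E$ is nef. It suffices to test this on the strict transform of an integral curve $Z\subset\bar Y$ through $y$. If $Z\subset Y_c\cong A_c$, then $\cL\cdot Z=n^2\deg Z$ by symmetry, while $E\cdot Z={\rm mult}_yZ\le\deg Z$. So $q\ge\lambda$ is enough.

Otherwise $Z$ has some degree $d$ over $X$. As $d$ kills $Y$, we have $d\ge2\lambda$. Let $z_1,\dots,z_d$ be the geometric points of the generic fibre of $Z$, and put
$$\nu_i:=\min\big(1,\delta(z_i-\hat s)/q\big),\qquad\nu:=\sum\nu_i,\qquad\gamma:=e+h(\pi z_1)/n^2 .$$
Then $E\cdot Z=q\nu$ and $\cL\cdot Z=dn^2\gamma$. If the claim fails for $Z$, then $\lambda\nu>d\gamma\ge d$, so $\nu>2$. From $n(z_i-z_j)=\pi z_i-\pi z_j$ we get $h(z_i-z_j)\le a+4\hat h(\pi z_1)/n^2\le9a\gamma$. Therefore
$$\frac{q\nu^2}2\le q\sum_{i\ne j}\nu_i\nu_j\le\sum_{i\ne j}\delta(z_i-z_j)\le9a\gamma d^2\le9a\lambda^2\nu^2,$$
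contrary to the choice of $q$. This proves the claim.

Since $\cL-\varepsilon E$ is ample for small $\varepsilon>0$, the divisor $2q\cL-\lambda n^2E$ is ample. By Serre vanishing and (\cite{laz}, Lemma 5.4.24) we get $H^1(\bar Y,\cL^{2qj}\otimes I^{\lambda n^2j})=0$ for large $j$. The elements of $I^{\lambda n^2j}$ have weight at least $q\lambda n^2j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ab} for number fields]
Suppose the exponent is infinite. We shall choose $\lambda$ below. Take $q>18a\lambda^2$ divisible by $e$, and a covering of order at least $2\lambda$ as in Lemma \ref{pigeon}. The constants $\kappa_1,\kappa_2,\kappa_3$ will be independent of $\lambda$, $q$, the covering and $m$.

As $\bar Y\to\PP^l\times\PP^1$ is finite, the spaces $H^0(\bar Y,\cL^m)$ are spanned by products of three factors: one of finitely many fixed sections, a monomial in the $x_i$, and a power $f^j$ with $j\le n^2m$. The point $\hat s+u$ lies in $Y(B_\Q)$, and its image $\pi(\hat s)+nu$ has formal coordinates in $(t,u)B$. So the expansions of all these products lie in $d_0^{-1}B$, for an integer $d_0$ independent of $m$.

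Let $r$ be the number of monomials $t^iu^{\mathbf j}$ of weight less than $\lambda n^2m/2$. By Lemma \ref{zero} we can choose products $F_1,\dots,F_r$ whose coefficients at these monomials have a nonzero determinant $\mathfrak d$. Thus
\begin{equation}\label{liou}
d_0^r\,\mathfrak d\in\calo\setminus\{0\}.
\end{equation}

Fix $\sigma$, and pull back sections along the map $C_\sigma\times\CC^g\to Y_\sigma$ given by $(p,\zeta)\mapsto s_\sigma(p)+\exp(p,\zeta)$. By the congruence in Lemma \ref{pigeon}, this substitutes for $u$ the series $\zeta+{}$(terms of weight $>q$). The substitution is unipotent, so we may compute $\mathfrak d$ in the coordinates $(t,\zeta)$.

Let $V$ be the product of $\Omega_\sigma$ with the closed unit polydisc. The composite $P:V\to Y_\sigma\to A_\sigma$ satisfies $|\nabla P|\le\kappa_1n$. Use the Fubini--Study metric on $\PP^l$, and fix once and for all a smooth strictly plurisubharmonic function $\Psi$ on $C_\sigma\times\CC^g$. The pullback of the Fubini--Study form to $V$ is then at most $\kappa_2n^2dd^c\Psi$. Hence $\log\|F\|+\kappa_2n^2m\Psi$ is plurisubharmonic inside $V$ for every section $F$ of $\cL^m$.

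Let $F=\sum a_iF_i$ with $\sum|a_i|^2=1$. On $V$ we have $\|F\|\le c_0\sqrt r\,\varrho^{n^2m}$, with $c_0$ independent of $m$. Let $\sum c_{i\mathbf j}t^i\zeta^{\mathbf j}$ be the part of $F$ of lowest weight, say $w$. Restrict $F$ to the curve $\zeta=\tau(f/\varrho)^{q/e}$, where $|\tau_1|=\dots=|\tau_g|=1$. There the function $\log\|F\|+\kappa_2n^2m\Psi-(w/e)\log|f/\varrho|$ is subharmonic for $|f|<\varrho$. The maximum principle at $c$ gives
$$\Big|\sum c_{i\mathbf j}\tau^{\mathbf j}(f_e/\varrho)^{q|\mathbf j|/e}\Big|\le|f_e/\varrho|^{w/e}\,c_0\sqrt r\,\exp(\kappa_3n^2m).$$
By Cauchy's inequality in $\tau$ we get $|c_{i\mathbf j}|\le3^{-i}c_0\sqrt r\exp(\kappa_3n^2m)$.

A unitary change of the $F_i$ makes our matrix block triangular with respect to weight, and the last bound applies to all entries of the diagonal blocks. As $m\to\infty$, the number $r$ grows polynomially, and the mean of $i$ over the $r$ monomials is asymptotic to $\lambda n^2m/(2g+4)$. Hence
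$$\frac1r\log|\mathfrak d|_\sigma\le\Big(\kappa_3-\frac{\lambda\log3}{2g+4}\Big)n^2m+o(m).$$
If we choose $\lambda>(2g+4)\kappa_3$, the right side tends to $-\infty$ for every $\sigma$. This contradicts (\ref{liou}).
\end{proof}

The general case reduces to this one by a Lefschetz argument.

\begin{lem}\label{lef}
Let $A$ be an abelian scheme over a smooth geometrically connected affine variety $U$ of positive dimension over a number field $k_0$. There is a smooth geometrically connected curve $D\subset U$ such that the kernel of $H^1(U,A)_{\rm tors}\to H^1(D,A)$ has finite exponent.
\end{lem}

\begin{proof}
Embed $k_0$ in $\CC$, and take for $D$ a general linear section. Then $\pi_1(D(\CC))$ surjects onto $\pi_1(U(\CC))$ (\cite{gm}, II.5.1). For $V=U_\CC$ or $D_\CC$, let $M_V$ be the cokernel of $A(V)\to H^1(V(\CC),\Lambda)$. By the Kummer sequence, $M_V\otimes\Q/\Z$ is a subgroup of finite index in $H^1(V,A)_{\rm tors}$.

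The Leray spectral sequence identifies $H^1(V(\CC),\Lambda_\Q)$ with the part of the group $H^2(A^\vee_V,\Q(1))$ on which $[-1]$ acts by $-1$, where $A^\vee$ is the dual abelian scheme. The span of $A(V)$ corresponds to that of the Chern classes of antisymmetric line bundles. By the Lefschetz $(1,1)$ theorem on a smooth compactification, this is the space of Hodge classes of type $(0,0)$. On these parts, restriction from $U$ to $D$ is an injective morphism of mixed Hodge structures. By strictness, $M_U\otimes\Q\to M_D\otimes\Q$ is injective. So over $\CC$ the kernel in question is finite.

It remains to treat the kernel of $H^1(k_0,A(\bar U))\to H^1(k_0,A(\bar D))$. By the Lang--N\'eron theorem, both modules are finitely generated modulo the points of the largest constant abelian subscheme. This subscheme is the same for $\bar U$ and $\bar D$, since its homology is the monodromy invariant part of $\Lambda$ (\cite{del}, \S\S4.1 and 4.4). So $A(\bar U)\to A(\bar D)$ has finitely generated kernel and cokernel, and the kernel on $H^1$ has finite exponent.
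\end{proof}

\begin{proof}[Proof of Proposition \ref{ab} in general]
Spread $C$ out to a smooth morphism $U\to\mathcal B_\Q$ of smooth affine varieties, with geometrically integral fibres, such that $A$ extends to an abelian scheme over $U$. Lift a class of $\Sha^1_C(A)$ to $\xi\in H^1(K,A[n])$. At closed points of $C$ it is a Kummer class, hence unramified. Its ramification along a vertical divisor is tame, and so equals that of $\tilde x^*\xi$ for a general $\tilde x$ as in the proof of Lemma \ref{spec}. That class is again a Kummer class. By purity of the branch locus $\xi$ extends to $U$, and defines an $A$-torsor $Y\to U$.

Each closed point $x\in U$ lies on an integral subscheme that is \'etale over $\mathcal B_\Q$. The generic point of this subscheme is a closed point of $C$, so it lifts to $Y$. By the Lang--Nishimura lemma, $x$ lifts too. Hence $Y|_D$ lies in $\Sha^1_D(A)$, which is finite, and Lemma \ref{lef} bounds the order of $Y$.
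\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over a finite Galois extension $K'|K$ the group $G/T$ becomes the product of an abelian variety and a finite group. The kernel of $H^1(K,G/T)\to H^1(K',G/T)$ is finite, since $(G/T)(K')$ is finitely generated. Finite groups have trivial $\Sha^1_C$ (\cite{hs}, Proposition 4.4). So $\Sha^1_C(G/T)$ is finite by Proposition \ref{ab}, and $\cK_C\to\Sha^1_C(G)$ has finite cokernel.

The kernel of this map is a torsion quotient of $(G/T)(K)$, hence finite, and by (\ref{dec}) its elements have zero residues. Now apply Proposition \ref{toric}. In case (a), note that by Chebotarev's theorem every admissible subgroup is conjugate to $\Delta_v$ for infinitely many $v$.
\end{proof}

\section{Normic tori and Sylow subgroups}

Let $I_\Delta\subset\Z[\Delta]$ be the augmentation ideal of a finite group $\Delta$. The group $H^1(\Delta,I_\Delta)$ is cyclic of order $|\Delta|$, generated by the class $\eta_0$ of $\Z[\Delta]$. By Lemma \ref{negl}, the condition $m\eta_0\in\Phi(\Delta,I_\Delta)$ means that $m$-th powers are norms from all Galois $\Delta$-algebras over number fields. This question was studied by Opolka \cite{opolka}, and for the Klein group in (\cite{cf}, Exercise 5).

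\begin{lem}\label{power}
We have $m\eta_0\in\Phi(\Delta,I_\Delta)$ if and only if $m$ is a multiple of the exponent of $\Delta$ and the $m$-th power map is a homomorphism on every central extension of a subgroup of $\Delta$ by $\Q/\Z$.
\end{lem}

\begin{proof}
Put $N:=I_\Delta$ and $\eta:=m\eta_0$. The first condition says that $\eta\in\hc(\Delta,N)$; assume it. The lattice $N_\eta$ consists of the pairs $(z,j)\in\Z[\Delta]\oplus\Z$ such that $z$ has augmentation $mj$. With $M:=\Z[\Delta]^D$ we have
$$N^D=M/(\Q/\Z),\qquad N_\eta^D=(M\oplus\Q/\Z)/\{(x,-mx):x\in\Q/\Z\}.$$
As $M$ is cohomologically trivial, $\hc(H,N^D)=H^1(H,N^D)=H^2(H,\Q/\Z)$. A cocycle $b:H\to N^D$ corresponds to a central extension $\tilde H$, and lifts to a cocycle $\tilde b:\tilde H\to M$ that is the identity on $\Q/\Z$. The lifts of $b$ to $N_\eta^D$ are the cocycles $(\tilde b,-\chi)$, where $\chi:\tilde H\to\Q/\Z$ is a homomorphism inducing multiplication by $m$ on $\Q/\Z$.

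Let $\tilde\sigma\in\tilde H$ lie over $\sigma$. The group $N_\eta^\sigma$ is generated by $N^\sigma$ and $(1+\sigma+\dots+\sigma^{m-1},1)$. By the cocycle relation, $(\tilde b,-\chi)(\tilde\sigma)$ takes the value $\tilde\sigma^m-\chi(\tilde\sigma)\in\Q/\Z$ on the latter element. So the lift lies in $\hc$ exactly when $\chi$ is the $m$-th power map.
\end{proof}

\begin{prop}\label{groups}
For a finite group $\Delta$ the following are equivalent: {\rm (1)} $\Phi(\Delta,N)=0$ for all lattices $N$; {\rm (2)} $\Phi(\Delta,I_\Delta)=0$; {\rm (3)} the Sylow subgroups of $\Delta$ are cyclic or dihedral.
\end{prop}

\begin{proof}
By Tate duality $H^1(\Delta,N)$ is dual to
$$\hat H^{-1}(\Delta,\Hom(N,\Z))=\hat H^0(\Delta,\Hom(N,I_\Delta)).$$
So each nonzero class has nonzero image under some equivariant map $N\to I_\Delta$. This shows that (1) and (2) are equivalent. By Lemma \ref{negl}, property (1) passes to quotients (use inflation) and to subgroups (use Shapiro's lemma), and it holds if it holds for all Sylow subgroups. We may thus assume that $\Delta$ is a $p$-group.

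The cyclic case is trivial. Let $\Delta$ be dihedral of order $2m$, with $m\geq2$. The dihedral group of order $4m$ is a central extension of $\Delta$, generated by involutions $x,y$ with $(xy)^m\ne1=x^my^m$. By Lemma \ref{power}, the element $m\eta_0$ of order 2 is not in $\Phi(\Delta,I_\Delta)$. So (2) holds.

Any other $p$-group has a subquotient isomorphic to one of
$$(\Z/p)^2\ \ (p\text{ odd}),\qquad(\Z/2)^3,\qquad\Z/4\times\Z/2,\qquad Q_8 .$$
Indeed, by Taussky's theorem a 2-group with abelianization $(\Z/2)^2$ is dihedral, semidihedral or generalized quaternion, and the last two contain $Q_8$. Take $m=p$ for the first group and $m=4$ for the others, so that $m\eta_0\ne0$. In a central extension of an abelian group we have $(xy)^m=x^my^m[y,x]^{m(m-1)/2}$. In the first three cases commutators are killed by $p$, which divides $m(m-1)/2$. For subgroups of $Q_8$, all central extensions by $\Q/\Z$ split. So (2) fails for all four groups by Lemma \ref{power}.
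\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
The cocharacter lattice of $\RR^1_{L/K}\Gm$ is $I_\Gamma$. As a $\Delta$-module it is the sum of $I_\Delta$ and a free module. Now combine Theorem \ref{main} (a) with Proposition \ref{groups}.
\end{proof}

\begin{ex}\rm
Let $p$ be a prime and $X$ an elliptic curve over a number field, with rational $p$-torsion. Let $L|K$ be the unramified extension given by multiplication by $p$. Then $\Sha^1_X(\RR^1_{L/K}\Gm)$ is infinite for odd $p$ and finite for $p=2$. In both cases $\hc(\Gamma,I_\Gamma)=\Z/p$, so it is the reciprocity argument of Proposition \ref{recip} that separates them.
\end{ex}

\section{Remarks and Complements}

We first complete Theorem \ref{main} (a) by allowing $C$ to meet the branch locus of $L|K$, in a finite set $Z$. We keep the assumption that $G/T$ is proper. For $x\in Z$ let $T_x$ be the maximal torus in the special fibre of the N\'eron lft-model of $G^\circ$ at $x$ (\cite{blr}, \S10.2). Let $N_Z$ be the cocharacter lattice of $T_Z:=\prod_x\RR_{k(x)/k}T_x$. We enlarge the constant field of $L$ so that it splits $T_Z$ and $Z$.

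The inertia groups $I_x$ are cyclic. So the restriction of $\eta\in\Phi(\Delta,N)$ to a decomposition group above $x$ is inflated from a unique unramified class with values in $N^{I_x}$. The N\'eron mapping property sends $N^{I_x}$ to the cocharacters of $T_x$. By Shapiro's lemma we obtain maps
$$\rho_\Delta:\Phi(\Delta,N)\to H^1(\Delta/\Gamma_0,N_Z),$$
which commute with restriction and corestriction along constant field extensions.

\begin{prop}\label{anyC}
Let $k$ be a number field and $C\subset X$ any nonempty open subscheme. Then $\Sha^1_C(G)$ is finite if and only if $\rho_\Delta$ is injective for every admissible $\Delta$.
\end{prop}

\begin{proof}
By the proof of Theorem \ref{main} we may replace $\Sha^1_C(G)$ by $\cK_C$. Put $\mathcal E:=\bigoplus_\Delta\Phi(\Delta,N)\otimes k_\Delta^\times$. Formula (\ref{gen}) defines a map $\iota:\mathcal E\to\cK_{C\setminus Z}$. We have seen that $\partial\iota$ is surjective, so $\iota$ has finite cokernel. Define $\iota_Z:\mathcal E\to H^1(k,T_Z)$ by $\eta\otimes a\mapsto{\rm cor}(\rho_\Delta(\eta)\cup a)$. The residues outside $S$ also give a map $\partial$ on $H^1(k,T_Z)$, with finite kernel as in Lemma \ref{unram}. The formula for the residues of (\ref{gen}) shows that $\partial\iota_Z=\rho\,\partial\iota$, where $\rho:=\bigoplus_v\rho_{\Delta_v}$.

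The kernel of reduction in $G(K_x^{\rm nr})$ is uniquely divisible. The quotient by it is an extension of a finitely generated group \cite{bx} by the $\bar k$-points of a connected commutative algebraic group with maximal torus $T_x$. This gives a map $j:H^1(k,T_Z)\to\prod_{x\in Z}H^1(K_x,G)$, and $j\iota_Z$ is the localization of $\iota$ at $Z$. The kernel of $j$ has finite exponent. By the Mordell--Weil theorem it is a quotient of an extension of a finitely generated group by a $\Q$-vector space. So it is finite.

Suppose $\rho$ is injective. If $\iota(\epsilon)\in\cK_C$, then $\iota_Z(\epsilon)\in\ker j$. This leaves finitely many possibilities for $\partial\iota(\epsilon)$, and hence for $\iota(\epsilon)$. Thus $\cK_C$ is finite. If instead some $\rho_\Delta$ is not injective, then $\ker\rho$ is infinite, and $\mathcal E':=\ker(\rho\,\partial\iota)$ has infinite image under $\iota$. But $\iota_Z(\mathcal E')$ is finite, so a subgroup of finite index in $\iota(\mathcal E')$ lies in $\cK_C$.
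\end{proof}

Next we remove the constancy assumptions of \cite{rr2}, \cite{ekm} and \cite{rroy} over finitely generated fields of characteristic 0, in dimension at least 2.

\begin{cor}
Let $V$ be a normal integral $k$-variety of dimension at least $2$, and $G$ a commutative group scheme of finite type over $k(V)$. Only finitely many classes in $H^1(k(V),G)$ vanish in the completions at all prime divisors of $V$.
\end{cor}

\begin{proof}
Choose a subfield $k'\supset k$, algebraically closed in $k(V)$, over which $k(V)$ has transcendence degree 1. A dense open subset of $V$ maps to a model of $k'$, with generic fibre a smooth geometrically connected curve. The closed points of this curve are prime divisors of $V$, so Theorem \ref{main} (b) applies.
\end{proof}

We also note that Proposition \ref{ab} implies Conjecture E of \cite{st} on discrete Selmer groups, by Proposition G of that paper.

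Finally, Theorem \ref{main} (b) does not extend to non-commutative groups, even under the hypotheses of (\cite{hs}, Theorem 1.1 (b)).

\begin{ex}\rm
Let $E$ be the Jacobian of the Lind--Reichardt curve $2y^2=x^4-17$ over $\Q$. Put $k:=\Q(\tau)$ and $X:=E_k$, and let $G$ be the split group of type $G_2$. We show that the pointed set $\Sha^1_X(G)$ is infinite.

The curve defines a nonzero element of $\Sha^1(\Q,E)$ split by $\Q(\sqrt2)$. By (\cite{hs}, Proposition 3.1 and Theorem 3.4) we get a nonzero class $\beta\in\br E$ that vanishes over $\Q(\sqrt2)$ and over all completions of $\Q$. On $\Q(E)$ it is therefore a quaternion symbol $(2,\varphi)$. For $i\in\Z$ consider the symbols
$$\gamma_i:=(2,\varphi,\tau-i)\in H^3(K,\Z/2).$$
They are distinct, as their residues along the divisors $\tau=i$ show. They come from $H^3(X,\Z/2)$.

For a closed point $c\in X$, the field $k(c)$ is the function field of a curve over a number field $k_1$. The class $\beta$, and with it $\gamma_i(c)$, vanishes on the compositum of $k(c)$ with each completion of $k_1$. By Kato's Hasse principle (\cite{kato}, Theorem 0.8), a class in $H^3(k(c),\Z/2)$ with this property is 0. So $\gamma_i$ vanishes on every $K_c$. Since $G$-torsors over fields of characteristic 0 are classified by such symbols (\cite{serre}, \S8.1), the $\gamma_i$ give infinitely many elements of $\Sha^1_X(G)$.
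\end{ex}

This construction needs a transcendental element in $k$, and we have not been able to answer the following.

\begin{question}
If $k$ is a number field and $G$ is an arbitrary algebraic group over $k$, is the set $\Sha^1_C(G_K)$ finite?
\end{question}

\end{document}
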